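# Words Determine Trees: Trace Equivalence for Almost All Probabilistic Grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coinduction in a Kleisli category assigns to a probabilistic context-free grammar a distribution on parse trees. Reading off the leaves gives a distribution on words. Deciding equality of word distributions is the multiplicity equivalence problem, which has long been open. We solve it for all grammars outside a proper algebraic subset of the space of rule weights, whatever their size and ambiguity. First, for such a grammar, every equality between configurations follows from finitely many unfoldings of the rules, with an explicit bound. Second, in Chomsky normal form over at least three letters, the distribution on words determines the distribution on parse trees among all grammars of at most the same size. The problem remains open for the exceptional grammars.

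## 1. Introduction

Hasuo, Jacobs and Sokolova [7] showed that finite trace semantics is coinduction in a Kleisli category. Their construction says when two systems are trace equivalent. This paper asks whether that can be decided, for the richest of their leading examples: context-free grammars, here with probabilistic branching.

### 1.1. Two notions of trace for one grammar

Consider two grammars in which each rule has probability $1/2$:
$$S\to aS\mid a,\qquad\qquad S'\to S'a\mid a .$$

- The semantics of [7] gives a distribution on parse trees with unlabelled inner nodes, which we call the *tree trace*. The first grammar produces right combs and the second left combs, so their tree traces differ.
- An observer who sees only the generated text obtains the *word trace*. For both grammars it is $a^n\mapsto 2^{-n}$.

Equality of tree traces is equivalence of weighted tree automata. It is decidable [17], even in randomised polynomial time [14]. Word traces are harder, because the weight of a word is a sum over all its bracketings.

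### 1.2. The equivalence problem

Equality of word traces is known as *multiplicity equivalence* [11]. It is interreducible with language equivalence of probabilistic pushdown automata [5]. It also contains equivalence of unambiguous grammars. Decidability is open for all three problems.

There are positive results for unary and bounded languages [2, 16], for visibly pushdown systems [10], and for deterministic pushdown automata [19]. In each of these cases either the order of the letters plays a limited role, or the bracketing can be read off the word. The dense grammars of statistical parsing lie at the opposite extreme: every word has every bracketing with positive probability.

### 1.3. Our contributions

We give explicit algebraic conditions on the rule weights and prove the following.

- **Completeness of unfolding (Theorem 3.2).** Suppose a grammar is *regular at infinity*. Then two finite mixtures of sentential forms have the same word trace exactly when their difference is a linear combination of rule instances of no greater degree. Equivalence of configurations is therefore decidable by linear algebra.
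- **Words determine trees (Theorem 4.3).** Suppose a grammar in Chomsky normal form is *nondegenerate*. Then every grammar in that form with the same word trace, and with no more nonterminals, arises from it by a linear change of basis. In particular the two have the same tree trace. Equivalence is therefore decidable whenever a largest one of the two grammars is nondegenerate.
- **Almost all grammars qualify (Theorem 5.1).** For every number of nonterminals, each condition holds outside a proper algebraic set. We prove this for at least two letters in the first case and at least three in the second.

These statements go beyond the easy fact that two random grammars are inequivalent. Only one grammar has to be typical. The configurations in the first theorem, and the competing grammar in the second, may be chosen adversarially.

We do not settle the general problem. The exceptional set has measure zero, but it contains familiar sparse grammars (Example 3.8). In particular, equivalence of unambiguous grammars remains open.

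### 1.4. Organization of the paper

Section 2 presents grammars as coalgebras and introduces their matrix solutions. Section 3 proves the main theorem. Section 4 compares different grammars, and Section 5 shows that our hypotheses almost always hold. The appendix states the facts from algebraic geometry that we use.

## 2. Grammars as coalgebras in a Kleisli category

Throughout, $\Sigma$ is an alphabet of $g$ letters, $N$ is a set of $k$ nonterminals, and $W=\Sigma+N$.

### 2.1. Tree traces and word traces

Let $\mathcal D$ be the subdistribution monad. A probabilistic grammar is a function $c:N\to\mathcal D(W^*)$. It is a coalgebra in $\mathcal K\ell(\mathcal D)$ for the lifting of the functor $(\Sigma+\_)^*$. We assume that each $c(A)$ has finite support, and that each string in the support is a single letter or has length at least two.

By [7, Theorem 3.3 and Corollary 4.1], coinduction gives a map $\mathsf{tr}_c$ from $N$ to subdistributions on finite trees. To compute $\mathsf{tr}_c(A)(t)$, label the inner nodes of $t$ by nonterminals in every possible way with $A$ at the root, multiply the rule weights, and add the results. This recipe makes sense for any complex weights. From now on a *grammar* may have complex weights.

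The *word trace* of $A$ is the series in noncommuting variables
$$[\![A]\!]=\sum_t \mathsf{tr}_c(A)(t)\,\mathrm{yield}(t)\ \in\ \mathbb C\langle\!\langle\Sigma\rangle\!\rangle .$$
Each word has finitely many trees, so this is well defined. Setting $[\![a]\!]=a$ for $a\in\Sigma$ extends $[\![\_]\!]$ to an algebra homomorphism on the free algebra $\mathbb C\langle W\rangle$.

We call elements of $\mathbb C\langle W\rangle$ *configurations*. They include all finite distributions over sentential forms. Two configurations are *word equivalent* if their difference $f$ has $[\![f]\!]=0$.

The *rules* of the grammar are the polynomials
$$E_A=A-\sum_\alpha c(A)(\alpha)\,\alpha\qquad(A\in N).$$
The word traces form the only solution of $E=0$ in series without constant term. Hence $[\![\alpha E_A\gamma]\!]=0$ for all $\alpha,\gamma\in W^*$. This equation expresses one unfolding of $A$ in context.

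### 2.2. Triangular solutions

Let $H$ be a $k$-tuple of elements of $\mathbb C\langle W\rangle$. For points $p,p'\in\mathbb C^W$, the *divided difference* $\partial H(p,p')$ is the $k\times(k+g)$ matrix defined by
$$H\begin{pmatrix}p&\xi\\0&p'\end{pmatrix}=\begin{pmatrix}H(p)&\partial H(p,p')\,\xi\\0&H(p')\end{pmatrix}\qquad(\xi\in\mathbb C^W).$$
For $p=p'$ it is the usual Jacobian.

More generally, let $\rho$ assign an upper triangular matrix, indexed by $0,\dots,j$, to each symbol of $W$. Write $\rho_{ab}\in\mathbb C^W$ for its entries and $p_a=\rho_{aa}$ for its diagonal points. Then $H(\rho)_{aa}=H(p_a)$. For $a<b$,
$$H(\rho)_{ab}=\partial H(p_a,p_b)\,\rho_{ab}+\bigl(\text{a polynomial in the }\rho_{a'b'}\text{ with }[a',b']\subsetneq[a,b]\bigr).\tag{2.1}$$

We call $\rho$ a *triangular solution* of $H$ if $H(\rho)=0$. It is *smooth* if $\partial H(p_a,p_b)$ has rank $k$ for all $a\le b$.

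At a smooth solution, the derivative of $\rho\mapsto H(\rho)$ is surjective. Indeed, by (2.1) it is block triangular when the entries are ordered by $b-a$, and its diagonal blocks are surjective.

We write $Z=\{p\in\mathbb C^W\mid E(p)=0\}$ for the variety of scalar solutions of the rules.

## 3. Completeness of unfolding

Word traces describe the solutions of $E$ near the origin. The idea of this section is to move along $Z$ to infinity. There the equations become homogeneous, and a polynomial of degree $d$ can be tested with matrices of size at most $d+1$.

A *degree function* assigns a positive integer to each symbol of $W$. It makes $\mathbb C\langle W\rangle$ a graded algebra, and it lets scalars act by $(t\cdot p)_w=t^{\deg w}p_w$. We write $e_A$ for the homogeneous part of highest degree of $E_A$.

**Definition 3.1.** A grammar is *regular at infinity*, for a given degree function, if $Z$ is irreducible and there is a point $v\in\mathbb C^W$ such that:

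1. $e(v)=0$, and $v_u\neq0$ for some symbol $u$ of degree $1$;
2. $\partial e(s\cdot v,\,t\cdot v)$ has rank $k$ for every $(s,t)\ne(0,0)$.

The definition involves only commutative algebra, and it can be checked by elimination theory.

### 3.1. Every equivalence is derivable from the rules

**Theorem 3.2 (Main theorem).** *Let a grammar be regular at infinity, and let $f\in\mathbb C\langle W\rangle$. Then $[\![f]\!]=0$ if and only if $f$ is a linear combination of polynomials $\alpha E_A\gamma$ of degree at most $\deg f$.*

We give the argument in outline first. The lemmas it relies on follow.

*Proof.* The "if" direction was noted in Section 2.1. For the converse, let $[\![f]\!]=0$ with $f\neq0$. Put $d=\deg f$, and let $f_0$ be the part of $f$ of degree $d$.

We claim that $f_0$ lies in the two-sided ideal $(e)$ generated by the $e_A$. Suppose it does not.

- By Lemma 3.4, the top-degree system $e$ has a smooth triangular solution $\rho_0$ with $f_0(\rho_0)\neq0$.
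- By Lemma 3.5, the full system $E$ then has a smooth triangular solution $\rho$ with $f(\rho)\neq0$.
- By Lemma 3.6, this contradicts $[\![f]\!]=0$.

So $f_0$ is a linear combination of polynomials $\alpha e_A\gamma$ of degree $d$. Subtract the same combination of the $\alpha E_A\gamma$ from $f$. The result has zero word trace and smaller degree, and we conclude by induction. ∎

The first lemma explains why a single direction at infinity suffices. We view a $\mathbb C[s,t]$-module as a bimodule over $\mathbb C[u]$, with $u$ acting as $s$ on the left and as $t$ on the right. Its $j$-th tensor power over $\mathbb C[u]$ is then a module over $\mathbb C[t_0,\dots,t_j]$. The $a$-th factor carries the variables $(t_{a-1},t_a)$.

**Lemma 3.3.** *Let $\Pi$ be a $k\times m$ matrix over $\mathbb C[s,t]$ that has rank $k$ at every point other than the origin. Let $Q$ be the quotient of $\mathbb C[s,t]^m$ by the rows of $\Pi$. Then $Q^{\otimes j}$ is torsion-free over $\mathbb C[t_0,\dots,t_j]$ for all $j\geq1$.*

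*Proof.* We first treat $j=1$. Suppose $hr=r'\Pi$, where $r,r'$ are rows and $h$ is an irreducible polynomial. The curve $h=0$ contains a point other than the origin. Hence some $k\times k$ minor of $\Pi$ is not divisible by $h$. The rows of $\Pi$ therefore stay independent over the domain $\mathbb C[s,t]/(h)$. So $h$ divides $r'$, and $r$ is zero in $Q$. Thus $Q$ is torsion-free.

Since $Q$ is also finitely generated, it embeds in a free $\mathbb C[s,t]$-module $\Phi$. We show by induction that $Q^{\otimes j}\to\Phi^{\otimes j}$ is injective. This suffices, because $\Phi^{\otimes j}$ is free over $\mathbb C[t_0,\dots,t_j]$. Factor the map as
$$Q\otimes Q^{\otimes(j-1)}\longrightarrow\Phi\otimes Q^{\otimes(j-1)}\longrightarrow\Phi\otimes\Phi^{\otimes(j-1)} .$$
By induction, $Q^{\otimes(j-1)}$ is torsion-free over the principal ideal domain $\mathbb C[u]$. It is therefore flat, and the first arrow is injective. The second arrow is injective by induction, since $\Phi$ is free over $\mathbb C[u]$. ∎

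**Lemma 3.4.** *Assume conditions (1) and (2) of Definition 3.1. Let $f_0$ be homogeneous of degree $d$ and not in $(e)$. Then $e$ has a smooth triangular solution $\rho_0$, of size at most $d+1$, with $f_0(\rho_0)\neq0$.*

*Proof.* Rescale $v$ so that $v_u=1$. The elements
$$u\qquad\text{and}\qquad z_w=w-v_wu^{\deg w}\quad(w\neq u)$$
are homogeneous free generators of $\mathbb C\langle W\rangle$. In these coordinates the point $t\cdot v$ is given by $u=t$ and $z=0$. The change of generators multiplies divided differences by invertible matrices, so their ranks are unchanged.

Define the *order* of a monomial in $u$ and the $z_w$ to be the number of $z$-letters in it. The polynomials of order exactly $1$ form a free $\mathbb C[s,t]$-module $M$ with basis $(z_w)$. Those of order exactly $j$ form $M^{\otimes j}$.

Since $e(t\cdot v)=0$ for all $t$, no $e_A$ has a part of order $0$. Let $e_A^{(1)}\in M$ be its part of order $1$, and let $\Pi(s,t)$ be the matrix with rows $e_A^{(1)}$. In the new coordinates, $\partial e(s\cdot v,t\cdot v)$ is $\Pi(s,t)$ together with a zero column for $u$. By condition (2), Lemma 3.3 applies to $\Pi$.

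Consider the homogeneous polynomials of degree $d$ that are congruent to $f_0$ modulo $(e)$. All of them are nonzero, and their monomials have order at most $d$. Choose one, $f_1$, whose lowest order $j$ is as large as possible. Let $\varphi$ be its part of order $j$.

If $j=0$, then $\varphi$ is a nonzero multiple of $u^d$, and the scalar solution $v$ proves the lemma. So assume $j\ge1$.

*The image of $\varphi$ in $Q^{\otimes j}$ is nonzero.* Otherwise $\varphi$ is a linear combination of products $\alpha e_A^{(1)}\gamma$ of order $j$ and degree $d$, where $\alpha,\gamma$ are monomials in the new generators. Subtracting the same combination of the $\alpha e_A\gamma$ from $f_1$ would raise its lowest order. This contradicts the choice of $f_1$.

By Lemma 3.3, the image of $\varphi$ stays nonzero over the field $\mathbb K=\mathbb C(t_0,\dots,t_j)$. Now $Q^{\otimes j}\otimes\mathbb K$ is the tensor product of $j$ vector spaces over $\mathbb K$. The dual of the $a$-th space is $\ker\Pi(t_{a-1},t_a)$. So there are vectors $\xi_a$ in these kernels with
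$$\varphi(\xi_1,\dots,\xi_j)\neq0 .$$
Specialise $t_0,\dots,t_j$ to nonzero complex numbers at which the $\xi_a$ are defined and this value is still nonzero.

We now build $\rho_0$. Let $\rho_0(u)=\mathrm{diag}(t_0,\dots,t_j)$. Let the matrices $\rho_0(z_w)$ be strictly upper triangular, with the vector $\xi_a$ in position $(a-1,a)$. The equations $e(\rho_0)_{ab}=0$ then hold for $b-a\le1$.

Choose the remaining entries of the $\rho_0(z_w)$ in order of increasing $b-a$, so that the remaining equations hold. This is possible by (2.1), because each $\Pi(t_a,t_b)$ is surjective. The solution is smooth by condition (2).

Monomials of order greater than $j$ vanish at $\rho_0$. Hence
$$f_0(\rho_0)_{0j}=f_1(\rho_0)_{0j}=\varphi(\xi_1,\dots,\xi_j)\neq0. \qquad∎$$

For a polynomial $h$ of degree $d$ with homogeneous parts $h_i$, put $h^\varepsilon=\sum_i\varepsilon^{d-i}h_i$. Then $h^0$ is the top part of $h$, and $h^\varepsilon(\varepsilon\cdot\rho)=\varepsilon^dh(\rho)$.

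**Lemma 3.5.** *Suppose $e$ has a smooth triangular solution at which the top part of $f$ is nonzero. Then $E$ has a smooth triangular solution of the same size at which $f$ is nonzero.*

*Proof.* Let $\rho_0$ be the given solution of $E^0=e$. The derivative of $\rho\mapsto E^0(\rho)$ at $\rho_0$ is surjective. By the implicit function theorem, for small $\varepsilon\neq0$ the system $E^\varepsilon$ has a triangular solution $\rho_\varepsilon$ close to $\rho_0$. By continuity it is smooth and $f^\varepsilon(\rho_\varepsilon)\neq0$.

Take $\rho=\varepsilon^{-1}\cdot\rho_\varepsilon$. This rescaling multiplies the divided differences by invertible diagonal matrices, so $\rho$ has the required properties. ∎

**Lemma 3.6.** *If $Z$ is irreducible and $[\![f]\!]=0$, then $f$ vanishes at every smooth triangular solution of $E$.*

*Proof.* Let $\mathcal T$ be the variety of smooth triangular solutions of size $j+1$. Their diagonals range over a Zariski-open subset of $Z^{j+1}$. By (2.1), each further entry ranges over an affine space of dimension $g$ once the earlier entries are fixed. So $\mathcal T$ is a tower of affine bundles over an open subset of an irreducible variety.

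The columns of $\partial E(0,0)$ indexed by nonterminals form the identity matrix. Hence $0\in\mathcal T$. In particular $\mathcal T$ is nonempty, and it is irreducible.

By the implicit function theorem, near $0$ the matrices of the nonterminals are analytic functions of the matrices $X$ of the letters. Their Taylor series solve $E=0$ and have no constant term. By uniqueness, they are the series $[\![A]\!]$ evaluated at $X$.

So near $0$ the Taylor series of $f$ on $\mathcal T$ is $[\![f]\!](X)=0$. Thus $f$ vanishes on a nonempty Euclidean open subset of $\mathcal T$, and hence on all of $\mathcal T$. ∎

### 3.2. Consequences and limits

**Corollary 3.7.** *For grammars with rational weights that are regular at infinity, word equivalence of configurations with rational coefficients is decidable. If their difference is $f$, the time needed is $(k+g)^{O(\deg f)}$ times a polynomial in the input size.*

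*Proof.* By Theorem 3.2, it suffices to solve one linear system over $\mathbb Q$ with $(k+g)^{O(\deg f)}$ equations and unknowns. ∎

**Example 3.8.** Some hypothesis is needed. For the grammar with rules $S\to SS\mid a$ and $S'\to S'S'\mid a$, all of weight $1/2$, we have $[\![S-S']\!]=0$. But $S-S'$ does not follow from the rules, since they have scalar solutions with $S\neq S'$. Here $Z$ is reducible.

The hypothesis also excludes some harmless grammars. For $S\to aSb\mid ab$, the top part is a multiple of $aSb$ under every degree function. Condition (2) at $s=0$ and at $t=0$ forces $v_a,v_S,v_b\neq0$, and this contradicts condition (1).

### 3.3. Related work: matrix substitutions

Testing algebraic series by substituting numbers goes back to Semenov [18]. Substituting matrices of any fixed size gives a decidable test. The obstacle is that a nonzero series may be a polynomial identity for that size; see Makarov [13]. The proof above removes this obstacle under our hypothesis. A configuration of degree $d$ with nonzero word trace is detected by triangular matrices of size at most $d+1$.

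Using triangular matrices to study powers of an ideal is a classical technique, developed for algebras by Lewin [12]. Passing to leading forms of relations is also standard; see for example Anick [1]. To our knowledge, the criterion of Definition 3.1 and its application to grammars are new.

## 4. Word traces determine tree traces

We now compare two different grammars in Chomsky normal form. Such a grammar consists of the space $V=\mathbb C^N$, with basis $b_1,\dots,b_k$, and three maps:

- a linear map $L:\mathbb C^\Sigma\to V$, holding the weights of the rules $A\to a$;
- a bilinear map $\beta:V\times V\to V$, holding the weights of the rules $A\to A'A''$;
- a start form $\lambda\in V^*$, for example the coordinate of a start symbol.

The tree trace is obtained by applying $L$ at the leaves, $\beta$ at the binary nodes, and $\lambda$ at the root. The word trace is $\lambda Y$, where the vector $Y$ of series solves $Y=LX+\beta(Y,Y)$ and $X$ is the vector of letters.

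An *isomorphism* of grammars is a linear bijection $T:V\to V'$ with
$$L'=TL,\qquad \beta'(T\_,T\_)=T\beta,\qquad \lambda'T=\lambda .$$
Isomorphic grammars have the same tree trace, by induction on trees.

Put $q(y)=\beta(y,y)$. Letting the letters commute turns $Y$ into a vector $y=y(x)$ of ordinary power series with $y=Lx+q(y)$. We also put
$$J=I-\beta(y,\_)-\beta(\_,y),\qquad \mu=\lambda J^{-1}.$$
The matrix $J$ depends on $\beta$ only through $q$. We give letters degree $2$ and nonterminals degree $1$, so that the top part of the rules is $-(Lx+q(y))$.

**Definition 4.1.** The grammar is *nondegenerate* if the following hold.

1. $q(v)\ne0$ for all $v\ne0$.
2. On the cone $Lx+q(v)=0$, the matrix $(L\mid dq_v)$ has rank $k$ outside a set of dimension at most $g-2$.
3. For some $x\in\mathbb C^\Sigma$, the form $\lambda$ takes $2^k$ distinct values on the solutions $v$ of $v=Lx+q(v)$.
4. The $2$-forms $\mu_m\,dy_i\wedge dy_j$, for $1\le m\le k$ and $i<j$, are linearly independent over $\mathbb C$.

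All four conditions are invariant under isomorphism. By condition (1), the cone is finite over $\mathbb C^\Sigma$ and has dimension $g$.

The next lemma holds for any grammar with a degree function. It is used again in Section 5.

**Lemma 4.2.** *Suppose that the cone $\{p\mid e(p)=0\}$ has dimension $g$, and that on it $\partial e(p,p)$ has rank $k$ outside a set of dimension at most $g-2$. Let $z$ be a new variable of degree $1$. Then the commutative graded ring $R=\mathbb C[W,z]/(E^z)$ is a normal domain. Moreover $\mathbb C[W]/(E)$ is a domain, so $Z$ is irreducible.*

*Proof.* The ring $R$ is defined by $k$ homogeneous equations in $k+g+1$ variables, and its section by $z=0$ has dimension $g$. So $R$ is a complete intersection of dimension $g+1$.

The locus where its Jacobian has rank less than $k$ is a cone. The section of this cone by $z=0$ has dimension at most $g-2$, so the locus has dimension at most $g-1$. By Fact A.2, $R$ is a normal domain.

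Finally, $R[z^{-1}]\cong(\mathbb C[W]/(E))[z,z^{-1}]$, which gives the last claim. ∎

**Theorem 4.3.** *Let $G$ be a nondegenerate grammar with $k$ nonterminals. Let $G'$ be any grammar in Chomsky normal form with $k'\le k$ nonterminals. If $G$ and $G'$ have the same word trace, then they are isomorphic. In particular they have the same tree trace.*

*Proof.* We mark the data of $G'$ with primes. The first two steps recover everything except the order of the arguments of $\beta$. The third step recovers that order.

*Step 1: the two grammars generate the same function field.* Let $\mathbb F=\mathbb C(x)$ and $\phi=\lambda y=\lambda'y'$.

By Lemma 4.2, the coordinate ring of $Z$ is a domain. It therefore embeds in its completion $\mathbb C[[x]]$ at the origin. By condition (1), it is finite over $\mathbb C[x]$. So the minimal polynomial of $\phi$ over $\mathbb F$ is monic with coefficients in $\mathbb C[x]$, and it annihilates the function $\lambda$ on all of $Z$. By condition (3), its degree is at least $2^k$.

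Both $y$ and $y'$ are solutions of square quadratic systems with invertible Jacobian. Fact A.1 gives
$$[\mathbb F(y):\mathbb F]\le2^k,\qquad[\mathbb F(y'):\mathbb F]\le2^{k'} .$$
Both fields contain $\phi$. Hence $k'=k$, and $\mathbb F(y)=\mathbb F(\phi)=\mathbb F(y')$ has degree exactly $2^k$. By the equality case of Fact A.1, $q'$ has no nonzero zero.

*Step 2: the commutative data agree.* Realise the ring $R$ of Lemma 4.2 inside $\mathbb C[[x]][z]$, as the subring generated by $z$, $\xi=z^2x$ and $\eta=zy$. Its grading is by powers of $z$, and its defining relations are
$$z\eta-L\xi-q(\eta)=0.\tag{4.1}$$

By Step 1, the entries of $\eta'=zy'$ lie in the fraction field of $R$. They satisfy
$$z\eta'-L'\xi-q'(\eta')=0.\tag{4.2}$$
Since $q'$ has no nonzero zero, they are integral over $\mathbb C[\xi,z]$. As $R$ is normal, they belong to $R$.

These entries have degree $1$, so they are linear combinations of $z$ and the $\eta_i$. Setting $x=0$ shows that $z$ does not occur. Thus $y'=Ty$ for a constant matrix $T$.

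The ring $R$ has no relation of degree $1$, so $\lambda'T=\lambda$. Its relations of degree $2$ are the linear combinations of the entries of (4.1). Substitute $\eta'=T\eta$ in (4.2) and compare the terms containing $z$. This shows that (4.2) is $T$ times (4.1). Therefore
$$L'=TL,\qquad q'(T\_)=Tq .$$

The image of $T$ thus contains the image of $L'$ and is closed under $q'$. So $y'$ solves a square quadratic system, with invertible Jacobian, in $\operatorname{rank}T$ unknowns. Its degree over $\mathbb F$ is $2^k$, so Fact A.1 shows that $T$ is invertible.

After a change of basis in $G'$ we may assume $T=I$. Then $L'=L$, $q'=q$ and $\lambda'=\lambda$. Consequently $y$, $J$ and $\mu$ are the same for both grammars.

*Step 3: the order of the arguments agrees.* Consider pairs $(r,\omega)$ consisting of a formal power series and a formal $2$-form in $x$, with the product
$$(r,\omega)(r',\omega')=(rr',\ r\omega'+r'\omega+dr\wedge dr').$$
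This is a truncation of the Fedosov product [4]. It is associative by the Leibniz rule.

The assignment $a\mapsto(x_a,0)$ extends to a homomorphism on $\mathbb C\langle\!\langle\Sigma\rangle\!\rangle$. It sends $Y$ to a pair $(y,\omega)$, and the equation for $Y$ gives
$$\omega=\beta(y,\omega)+\beta(\omega,y)+\sum_{i,j}\beta(b_i,b_j)\,dy_i\wedge dy_j .$$
Solving for $\omega$, we obtain
$$\lambda\omega=\sum_{m}\sum_{i<j}\bigl(\beta(b_i,b_j)-\beta(b_j,b_i)\bigr)_m\ \mu_m\,dy_i\wedge dy_j .$$

The left side is determined by the word trace. By condition (4), $\beta$ and $\beta'$ therefore have the same antisymmetric part. Their symmetric parts agree because $q=q'$. Hence $\beta=\beta'$. ∎

**Corollary 4.4.** *Consider pairs of grammars in Chomsky normal form with rational weights, in which a grammar with the most nonterminals is nondegenerate. For such pairs, equality of word traces is decidable in randomised polynomial time.*

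*Proof.* By Theorem 4.3, it coincides with equality of tree traces. That problem reduces to arithmetic circuit identity testing [14], which is in coRP. ∎

**Remark 4.5.** Theorem 4.3 needs the bound $k'\le k$. With extra nonterminals, one can move weight from one bracketing of a fixed three-letter word to the other. It also needs more than one letter, since over a unary alphabet exchanging the arguments of $\beta$ does not change the word trace.

**Remark 4.6.** Theorem 4.3 is an identifiability result: typically, the distribution of parse trees can be recovered in principle from the distribution of raw text. Hsu, Kakade and Liang [8] studied local identifiability of such models and found that the rule probabilities themselves are not identifiable. The theorem shows that, for a nondegenerate grammar, change of basis is the only ambiguity. Clark and Fijalkow [3] recover grammars from words under an anchoring assumption, which grammars with all weights nonzero do not satisfy.

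## 5. Almost all grammars satisfy the hypotheses

For fixed $\Sigma$ and $N$ we consider two affine spaces of rule weights:

- the space $\mathcal C$ of grammars in Chomsky normal form, with the degrees of Section 4;
- for $d\ge2$, the space $\mathcal G_d$ of grammars whose right-hand sides have length at most $d$, with all symbols of degree $1$.

A property holds *generically* if it holds on a nonempty Zariski-open set.

**Theorem 5.1.** *Let $k\geq1$.*

1. *If $g\ge2$, grammars in $\mathcal C$, and in each $\mathcal G_d$, are generically regular at infinity.*
2. *If $g\ge3$, grammars in $\mathcal C$ with a fixed start symbol are generically nondegenerate.*
3. *Both statements remain true among grammars whose weights sum to $1$ for each nonterminal. In particular, the exceptional probabilistic grammars have Lebesgue measure zero.*

*Proof of (1).* We treat the two requirements of Definition 3.1 separately.

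*Irreducibility of $Z$.* The hypotheses of Lemma 4.2 are upper bounds on the dimensions of cones. They are therefore open conditions (Fact A.3), and one example in each space suffices.

In $\mathcal G_d$, the commutative images of the $e_A$ are arbitrary forms of degree $d$. By Bertini's theorem, a general choice gives a cone of dimension $g$ on which the Jacobian has full rank away from the vertex.

In $\mathcal C$, take the *diagonal grammar* with $q(v)_i=v_i^2$, and let the rows $L_i$ of $L$ be nonzero and pairwise independent. The cone is finite over $\mathbb C^\Sigma$. The matrix $(L\mid dq_v)$ drops rank only if the rows $L_i$ with $v_i=0$ are dependent. In that case two independent forms $L_i$ vanish at $x$, so this locus has dimension at most $g-2$.

*Existence of the point $v$.* Consider the variety of pairs consisting of a grammar and a zero $v$ of its top part. Conditions (1) and (2) of Definition 3.1 define an open subset of it. For condition (2) this holds because the rank depends only on $(s:t)\in\mathbb P^1$, and $\mathbb P^1$ is complete.

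Condition (2) at $s=t=1$ says that the projection to the space of grammars is smooth on this open subset. Its image is therefore open (Fact A.3). Again one example in each space suffices.

In $\mathcal C$, put $\beta(b_1,b_i)=b_i$ and $\beta(b_i,b_1)=i\,b_i$, with all other products zero. Let the first two columns of $L$ be $-b_1$ and $b_1+\dots+b_k$. Take the point whose letter part is the first unit vector and whose nonterminal part is $b_1$. Up to sign, the divided difference is
$$\bigl(L\ \big|\ \mathrm{diag}(s+t,\ s+2t,\ \dots,\ s+kt)\bigr).$$
For $(s,t)\neq(0,0)$, at most one diagonal entry vanishes. The second column of $L$ then restores rank $k$.

In $\mathcal G_d$, name the symbols $u,z_1,\dots,z_{k+g-1}$ and take
$$e_i=u^{d-1}z_i+z_{i+1}u^{d-1}\qquad(1\le i\le k).$$
At the point $u=1$, $z=0$, the nonzero columns of the divided difference form a bidiagonal matrix. It has $s^{d-1}$ on the diagonal and $t^{d-1}$ above it, so its rank is $k$.

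*Proof of (2).* We first let $\lambda$ vary. It suffices to find one nondegenerate grammar, for the following reasons.

- Conditions (1) and (2) of Definition 4.1 are open, by Fact A.3.
- Condition (3) is constructible. Its $2^k$ solutions are simple by Bézout's theorem, so it survives small perturbations.
- Condition (4) says that some minor of a matrix of Taylor coefficients is nonzero. These coefficients are polynomials in the weights.

Take the diagonal grammar with every set of at most three rows $L_i$ independent, which is possible as $g\geq3$. Let $\lambda=(1,\dots,1)$. Conditions (1) and (2) were checked above.

Put $s_i=\sqrt{1-4L_ix}$. Then
$$y_i=\frac{1-s_i}{2},\qquad \mu_m=\frac1{s_m},\qquad dy_i=\frac{L_i}{s_i},$$
where $L_i$ is read as a constant $1$-form. The polynomials $1-4L_ix$ are irreducible and pairwise non-proportional. So $\mathbb C(x)(s_1,\dots,s_k)$ has Galois group $\{\pm1\}^k$ over $\mathbb C(x)$. The $2^k$ sums $\sum_i\pm s_i$ are therefore distinct, which gives condition (3).

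For condition (4), we have
$$\mu_m\,dy_i\wedge dy_j=\frac{L_i\wedge L_j}{s_ms_is_j}.$$
Forms belonging to different characters of the Galois group are independent, so we examine one character at a time.

- The character of $s_ms_is_j$, for three distinct indices, contains three forms. Their numerators $L_i\wedge L_j$, $L_j\wedge L_m$ and $L_m\wedge L_i$ are independent.
- The character of $s_j$ contains, up to sign, the forms $L_i\wedge L_j/\bigl(s_j(1-4L_ix)\bigr)$ for $i\ne j$. These are independent because they have poles along different hyperplanes.

So this grammar is nondegenerate. A change of basis turns $\lambda$ into the coordinate of the chosen start symbol. Hence the statement also holds with that symbol fixed.

*Proof of (3).* Each of the open sets obtained above contains a grammar $c$ with positive weights summing to at most $1$ for each nonterminal. Let $n_A\in(0,1]$ be the total mass of $\mathsf{tr}_c(A)$. Put $n_a=1$ for letters, and extend $n$ multiplicatively to strings.

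The weights $c(A)(\alpha)\,n_\alpha/n_A$ sum to $1$ for each $A$. The new grammar differs from $c$ by a rescaling of the nonterminals and of the start form. Rescaling preserves all the conditions used above. So each open set meets the affine space of normalised weights, and its complement there lies in a proper algebraic subset. ∎

## 6. Conclusions and future work

For almost all probabilistic grammars, word equivalence turns out to be simple. Within one grammar, it is generated by unfolding the rules. Between grammars, it coincides with the tree trace equivalence that coinduction in the Kleisli category provides. Both facts are read off from the behaviour of the grammar's equations at infinity.

Several questions remain. Theorem 4.3 applies to two letters whenever its hypotheses hold, but we have not shown that condition (4) is then generic. We also have no counterpart of Theorem 3.2 for typical grammars in Greibach normal form, where the top parts of the rules can violate Definition 3.1.

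The main open question is decidability for every grammar. Our proof isolates two obstructions: $Z$ may be reducible, and the module $Q$ of Lemma 3.3 may have torsion. Example 3.8 shows that extra identities can then occur. A general procedure along these lines would need to find such identities and to show that finitely many of them suffice.

## Appendix A. Preliminaries

**Fact A.1 (Bézout's inequality [6, Example 12.3.1]).** For $m$ quadrics in $\mathbb P^m$ over an algebraically closed field, the degrees of the irreducible components of their intersection sum to at most $2^m$.

We use the following consequence. Let $y$ solve $m$ equations of degree at most two in $m$ unknowns over a field $\mathbb F$ of characteristic zero, and suppose the Jacobian at $y$ is invertible. Then $y$ is algebraic over $\mathbb F$ and its conjugates are isolated solutions. Hence $[\mathbb F(y):\mathbb F]\le2^m$. If equality holds, there is no solution at infinity: the quadratic parts of the equations have no common nonzero zero.

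**Fact A.2 (Serre's criterion [15, Theorem 23.8]).** A complete intersection over $\mathbb C$ is normal if its Jacobian has full rank outside codimension two. A normal Noetherian ring is a finite product of domains. So a normal, positively graded, finitely generated algebra with degree-zero part $\mathbb C$ is a domain.

**Fact A.3 (see [9]).** In an algebraic family of cones for a positive grading, the dimension is upper semicontinuous. Smooth morphisms of varieties are open. By Bertini's theorem, $k$ general forms of the same degree in $n>k$ variables define a smooth complete intersection in $\mathbb P^{n-1}$.
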